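\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\re}{\textup{Re}}
\newcommand{\sch}{\textup{Sch}}
\newcommand{\Sineb}{\textup{Sine}_\beta}
\newcommand{\wt}{\widetilde}
\newcommand{\drift}{\mathfrak f}
\newcommand{\HH}{\mathcal H}
\newcommand{\Isine}{I_{\textup{Sine}}}

\begin{document}

\title{A short proof of the large deviation principles for the $\Sineb$ and $\sch_\tau$ processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\Sineb$ process describes the bulk of the Gaussian $\beta$-ensemble. Holcomb and Valk\'o proved that its average density in an interval of length $\lambda$ satisfies a large deviation principle with speed $\lambda^2$, and they expressed the rate function through elliptic integrals. We give a short proof of their theorem, for all $\beta>0$ and all densities, and of the companion result for the $\sch_\tau$ process.

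The proof computes the exponential moments of the counting function and applies the G\"artner--Ellis theorem. For the phase diffusion with constant drift, these moments follow from It\^o's formula and convexity. A Riemann sum then gives the $\Sineb$ case. No path level large deviations and no calculus of variations are needed.
\end{abstract}

\section{Introduction}

For $\beta>0$, the Gaussian $\beta$-ensemble consists of $n$ random points on the line with joint density proportional to
\[
\prod_{i<j}|x_i-x_j|^\beta\prod_{i}e^{-\beta x_i^2/4}.
\]
The cases $\beta=1,2,4$ are the spectra of the classical Gaussian matrix models. Valk\'o and Vir\'ag \cite{VV} showed that these points, multiplied by $2\sqrt n$, converge to a stationary point process of intensity $\frac1{2\pi}$, called $\Sineb$.

They also described the number $N_\beta(\lambda)$ of its points in $[0,\lambda]$ by a diffusion. Let $B$ be a standard Brownian motion and let $\alpha_\lambda$ solve
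\begin{equation}\label{sineSDE}
d\alpha_\lambda=\lambda\drift(t)\,dt+2\sin(\alpha_\lambda/2)\,dB,\qquad \alpha_\lambda(0)=0,\qquad \drift(t)=\tfrac\beta4e^{-\beta t/4}.
\end{equation}
Then $\alpha_\lambda(\infty)=\lim_{t\to\infty}\alpha_\lambda(t)$ exists a.s., and $\alpha_\lambda(\infty)/(2\pi)$ has the law of $N_\beta(\lambda)$ \cite[Propositions 4 and 9]{VV}. This is the only fact about $\Sineb$ that we use, and we identify the two random variables.

We are interested in the probability that $N_\beta(\lambda)/\lambda$ is far from $\frac1{2\pi}$. The answer involves the complete elliptic integrals
\[
K(a)=\int_0^{\pi/2}\frac{dy}{\sqrt{1-a\sin^2y}},\qquad E(a)=\int_0^{\pi/2}\sqrt{1-a\sin^2y}\,dy,\qquad a<1,
\]
through the function
\[
\HH(a)=(1-a)K(a)-E(a)\quad\text{for } a<1,\qquad \HH(1)=-1.
\]
Set $\gamma(0)=\frac1{2\pi}$, $\gamma(1)=0$, and
\begin{equation}\label{gamma}
\gamma(\nu)=\begin{cases}
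\displaystyle\frac{\HH(\nu)}8\int_{-\infty}^\nu\frac{dx}{\HH(x)^2},&\nu<0,\\[14pt]
\displaystyle\frac{\HH(\nu)}8\int_{1}^\nu\frac{dx}{\HH(x)^2},&0<\nu<1.
\end{cases}
\end{equation}
Our main goal is a new proof of the following result.

\begin{theorem}[Holcomb and Valk\'o \cite{HV}]\label{thm:sine}
The function $\gamma$ is a continuous, strictly decreasing bijection from $(-\infty,1]$ onto $[0,\infty)$. For each $\beta>0$, the variables $N_\beta(\lambda)/\lambda$ satisfy a large deviation principle as $\lambda\to\infty$, with speed $\lambda^2$ and good rate function $\beta\Isine$, where
\[
\Isine(\rho)=\frac18\left[\frac\nu8+\rho\HH(\nu)\right],\qquad \nu=\gamma^{-1}(\rho),\quad \rho\ge0.
\]
\end{theorem}

Rate functions are taken to be $\infty$ for $\rho<0$. Recall that real random variables $X_\lambda$ satisfy a large deviation principle with speed $\lambda^2$ and good rate function $I$ if the sets $\{I\le r\}$ are compact and
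\[
\liminf_{\lambda\to\infty}\frac{\log\PP(X_\lambda\in G)}{\lambda^2}\ge-\inf_GI,\qquad
\limsup_{\lambda\to\infty}\frac{\log\PP(X_\lambda\in F)}{\lambda^2}\le-\inf_FI
\]
for all open $G$ and closed $F$.

The rate function in Theorem \ref{thm:sine} was predicted by Dyson \cite{Dyson} and by Fogler and Shklovskii \cite{FS} from the Coulomb fluid approximation. Its value $\beta/64$ at $\rho=0$ matches the large gap asymptotics of \cite{VV,VV2}. A counterpart of the theorem at the hard edge is due to Holcomb \cite{Hol}. For $\beta=2$ and $\theta<0$, Bothner, Deift, Its and Krasovsky \cite{BDIK} used Riemann--Hilbert methods to expand $\E e^{\theta N_2(\lambda)}$ with $\theta$ of order $\lambda$, far more precisely than we do below. For general $\beta$ we know of no proof of Theorem \ref{thm:sine} other than the one in \cite{HV}.

\medskip

The same method applies to the $\sch_\tau$ process, which Kritchevski, Valk\'o and Vir\'ag \cite{KVV} obtained as the bulk limit of critical one-dimensional random Schr\"odinger operators. In the normalization of \cite{HV} it is the set $\{\lambda:\phi_{\lambda/\tau}(\tau)\in2\pi\Z\}$, where
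\[
d\phi_\lambda=\lambda\,dt+dB_0+\re\big[e^{-i\phi_\lambda}(dB_1+i\,dB_2)\big],\qquad\phi_\lambda(0)=0,
\]
with independent standard Brownian motions $B_0,B_1,B_2$. The relative phase $\phi_\lambda-\phi_0$ is continuous and strictly increasing in $\lambda$ at each positive time. For fixed $\lambda$ it has the law of the solution of
\begin{equation}\label{constSDE}
d\wt\alpha_\lambda=\lambda\,dt+2\sin(\wt\alpha_\lambda/2)\,dB,\qquad\wt\alpha_\lambda(0)=0.
\end{equation}
See \cite[Corollary 4 and Section 2]{KVV}. (The relative phase there differs from this one by a linear time change. For that normalization, replace $\tau$ by $\tau/2$ in the rate function below.) Let $\wt N_\tau(\lambda)$ be the number of points of $\sch_\tau$ in $[0,\lambda]$.

\begin{theorem}[Holcomb and Valk\'o \cite{HV}]\label{thm:sch}
For each $\tau>0$, the variables $\wt N_\tau(\lambda)/\lambda$ satisfy a large deviation principle with speed $\lambda^2$ and good rate function $\frac1\tau I_{\sch}$. Here $I_{\sch}(0)=\frac18$, and for $\rho>0$
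\[
I_{\sch}(\rho)=\frac{2-a}8-\frac{E(a)}{4K(a)},\qquad\text{where } K(a)=\frac1{4\rho}.
\]
\end{theorem}

The proof in \cite{HV} starts from upper and lower estimates on the time $\wt\alpha_\lambda$ needs to reach $2\pi$. From these it derives large deviation principles for the whole paths of $\wt\alpha_\lambda$ and $\alpha_\lambda$. It then proves compactness of the level sets by an Orlicz space argument, and solves a constrained variational problem for the endpoint. We neither use nor reprove the path level results. We compute a single limiting moment generating function and apply the following form of the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}.

\begin{quote}
\emph{Suppose that $\Lambda(s)=\lim_{\lambda\to\infty}\lambda^{-2}\log\E e^{\lambda^2sX_\lambda}$ exists and is finite for every $s\in\R$, and that $\Lambda$ is differentiable. Then $X_\lambda$ satisfies a large deviation principle with speed $\lambda^2$ and good rate function $\Lambda^*(\rho)=\sup_s\,(\rho s-\Lambda(s))$.}
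\end{quote}

Three observations keep the computation short. First, for $s>-1$ the quantity $\frac{\lambda s}{2\pi}\wt\alpha_\lambda(t)$ is the logarithm of a mean one martingale plus a constant, up to an error that is $O(\lambda)$ on every path. This gives the upper and the lower bound together. Second, the limit has slope zero at $s=-1$, so convexity determines it for all $s\le-1$, with no estimate on gap probabilities. Third, on a geometric partition of the time axis the same bounds handle \eqref{sineSDE} until its drift is so small that a first moment estimate controls the rest.

Several ingredients come from earlier work, although we include their proofs. Our martingale is the density of the change of measure in \cite[Section 3]{HV}, written in the original coordinate and followed over many turns of the phase instead of one. Formula \eqref{Hint}, the block coupling and the use of piecewise constant drifts also come from \cite{HV}. The geometric tail bound is from \cite[Proposition 9]{VV}. Obtaining exponential moments from a periodic cell problem is a standard idea in homogenization; see Baldi \cite{Baldi} and Freidlin and Sowers \cite{FrS}.

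Section \ref{s:diff} records two elementary properties of the diffusions and states the exponential moment asymptotics. These are proved for $\wt\alpha_\lambda$ in Section \ref{s:const} and for $\Sineb$ in Section \ref{s:sine}. Section \ref{s:rate} deduces Theorems \ref{thm:sine} and \ref{thm:sch}. The Appendix verifies the few facts we need about the special functions.

\section{Properties of the phase diffusions}\label{s:diff}

Both \eqref{sineSDE} and \eqref{constSDE} have the form
\begin{equation}\label{genSDE}
d\xi=g(t)\,dt+2\sin(\xi/2)\,dB
\end{equation}
with a continuous deterministic drift $g$. Such an equation has a unique strong solution. It also obeys the comparison theorem \cite[Proposition 5.2.18]{KS}: if $\xi_1,\xi_2$ solve \eqref{genSDE} on $[u,v]$ with the same $B$, with drifts $g_1\le g_2$ and with $\xi_1(u)\le\xi_2(u)$, then a.s.\ $\xi_1\le\xi_2$ on $[u,v]$.

Comparison with the zero solution shows that $\alpha_\lambda,\wt\alpha_\lambda\ge0$ for $\lambda>0$. The noise coefficient is bounded, so the stochastic integrals are martingales. Hence $\E\wt\alpha_\lambda(t)=\lambda t$, and $\alpha_\lambda$ is a submartingale with $\E\alpha_\lambda(t)\le\lambda$.

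\begin{proposition}\label{prop:blocks}
Let $0=t_0<t_1<\dots<t_n$ and $\Delta_k=t_{k+1}-t_k$. There are random variables
\[
\xi_{k,j}\overset{d}{=}\wt\alpha_{\lambda\drift(t_{k+j})}(\Delta_k)\quad(0\le k<n,\ j=0,1),\qquad
\zeta\overset{d}{=}2\pi N_\beta(\lambda e^{-\beta t_n/4}),
\]
such that $\xi_{0,j},\dots,\xi_{n-1,j},\zeta$ are independent for each $j$, and
\[
\sum_{k<n}\xi_{k,1}+\zeta-4\pi(n+1)\le\alpha_\lambda(\infty)\le\sum_{k<n}\xi_{k,0}+\zeta+4\pi(n+1).
\]
\end{proposition}

\begin{proof}
Let $\xi$ solve \eqref{genSDE} on $[u,v]$ with $\xi(u)=0$, driven by the same $B$ as $\alpha_\lambda$. Choose $m\in4\pi\Z$ with $m\le\alpha_\lambda(u)<m+4\pi$. By periodicity, $m+\xi$ and $m+4\pi+\xi$ also solve \eqref{genSDE}. The comparison theorem therefore gives
\begin{align*}
\alpha_\lambda(v)-\alpha_\lambda(u)&\le\xi(v)+4\pi\qquad\text{if }g\ge\lambda\drift\text{ on }[u,v],\\
\alpha_\lambda(v)-\alpha_\lambda(u)&\ge\xi(v)-4\pi\qquad\text{if }g\le\lambda\drift\text{ on }[u,v].
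\end{align*}
On $[t_k,t_{k+1}]$ use the constant drifts $g=\lambda\drift(t_k)$ and $g=\lambda\drift(t_{k+1})$, and call the terminal values $\xi_{k,0}$ and $\xi_{k,1}$. On $[t_n,\infty)$ use $g=\lambda\drift$, let $v\to\infty$, and set $\zeta=\xi(\infty)$. Adding the inequalities gives the bounds. Variables from different blocks are functions of the increments of $B$ over disjoint intervals, so they are independent.
\end{proof}

\begin{proposition}\label{prop:tail}
If $\theta\in\R$ and $0<\lambda e^{|\theta|}\le\pi$, then $\big|\log\E e^{\theta N_\beta(\lambda)}\big|\le|\theta|+\log2$.
\end{proposition}

\begin{proof}
Let $\sigma_k$ be the first time $\alpha_\lambda$ hits $2\pi k$. Doob's maximal inequality gives $\PP(\sigma_1<\infty)\le\frac\lambda{2\pi}$. Given the past up to time $\sigma_k<\infty$, the process $\alpha_\lambda(\sigma_k+\cdot)-2\pi k$ solves \eqref{sineSDE} with parameter $\lambda e^{-\beta\sigma_k/4}\le\lambda$ and a new Brownian motion. Thus $\PP(\sigma_k<\infty)\le(\frac\lambda{2\pi})^k$. If $k\ge0$ is the last index with $\sigma_k<\infty$, then $N_\beta(\lambda)\le k+1$. Hence
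\[
\E e^{|\theta|N_\beta(\lambda)}\le\sum_{k\ge0}e^{|\theta|(k+1)}\Big(\frac\lambda{2\pi}\Big)^k\le2e^{|\theta|}.
\]
The lower bound follows from $\E e^{-|\theta|N_\beta(\lambda)}\ge1/\E e^{|\theta|N_\beta(\lambda)}$.
\end{proof}

The exponential moments are governed by one function. By Proposition \ref{prop:L} in the Appendix, $\HH$ is a decreasing bijection from $(-\infty,1]$ onto $[-1,\infty)$. We can therefore define $L:\R\to\R$ by
\begin{equation}\label{defL}
L(\HH(a))=-\frac a8\quad\text{for }a\le1,\qquad L(s)=-\frac18\quad\text{for }s\le-1.
\end{equation}
The same proposition shows that $L$ is convex and continuously differentiable, that $L'(-1)=0$, and that
\begin{equation}\label{growth}
L(s)=O(s^2/\log^2s)\qquad\text{as }s\to\infty.
\end{equation}
Theorems \ref{thm:sine} and \ref{thm:sch} will be read off from the next two statements.

\begin{theorem}\label{thm:mgfsine}
For every $\beta>0$ and $s\in\R$,
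\[
\lim_{\lambda\to\infty}\frac1{\lambda^2}\log\E e^{\frac\beta4\lambda sN_\beta(\lambda)}=\frac\beta4\Phi(s),\qquad\text{where}\quad\Phi(s)=\int_0^1yL(s/y)\,dy.
\]
The integral converges absolutely.
\end{theorem}

\begin{theorem}\label{thm:mgfconst}
For $\lambda,t>0$ let $\Psi_{\lambda,t}(s)=\log\E\exp\big(\frac{\lambda s}{2\pi}\wt\alpha_\lambda(t)\big)$. If $s>-1$, then
\begin{equation}\label{keybound}
\big|\Psi_{\lambda,t}(s)-\lambda^2tL(s)\big|\le\lambda t\sqrt{|L(s)|}+\lambda|s|.
\end{equation}
For every fixed $s\in\R$ and $t>0$,
\begin{equation}\label{keylimit}
\lim_{\lambda\to\infty}\lambda^{-2}\Psi_{\lambda,t}(s)=tL(s).
\end{equation}
\end{theorem}

\section{Analysis of the diffusion $\wt\alpha_\lambda$}\label{s:const}

We look for a function $w(x)$ that stays close to $\frac{sx}{2\pi}$ and makes $e^{\lambda w}$ an approximate eigenfunction of the generator of $\wt\alpha_\lambda$. To leading order in $\lambda$ this is a quadratic equation for $w'$, namely \eqref{cell} below.

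\begin{proof}[Proof of Theorem \ref{thm:mgfconst}]
Let $s>-1$ and write $s=\HH(a)$ with $a<1$. Define the smooth functions
\[
S(x)=\sin\frac x2,\qquad R=\sqrt{1-aS^2},\qquad p=-\frac a{4(1+R)},\qquad w(x)=\int_0^xp(y)\,dy.
\]
Since $4S^2p=R-1$, we have
\begin{equation}\label{cell}
p+2S^2p^2=\tfrac12\,p\,(1+R)=-\frac a8=L(s).
\end{equation}

The function $p$ is $2\pi$-periodic and has constant sign. By \eqref{Hint}, its integral over a period is $\HH(a)=s$. Thus $w(x)$ and $\frac{sx}{2\pi}$ are monotone and agree on $2\pi\Z$, which gives
\begin{equation}\label{wlinear}
\Big|w(x)-\frac{sx}{2\pi}\Big|\le|s|.
\end{equation}

If $a\le0$ then $R\ge\sqrt{|a|}\,|\sin\frac x2|$, and if $0<a<1$ then $R\ge|\cos\frac x2|$. In both cases $|R'|=|a\sin\frac x2\cos\frac x2|/(2R)\le\frac12\sqrt{|a|}$. As $p'=-pR'/(1+R)$, it follows that
\begin{equation}\label{itoerror}
|2S^2p'|=\frac{|R-1|}{R+1}\cdot\frac{|R'|}2\le\frac{\sqrt{|a|}}4\le\sqrt{|L(s)|}.
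\end{equation}

Now evaluate $S$, $p$ and $p'$ along the path $\wt\alpha_\lambda(u)$, and set
\[
M_t=\exp\left(\int_0^t2\lambda Sp\,dB-\int_0^t2\lambda^2S^2p^2\,du\right).
\]
This is the exponential martingale of a bounded integrand, so $\E M_t=1$. By It\^o's formula and \eqref{cell},
\begin{align*}
\lambda w(\wt\alpha_\lambda(t))&=\int_0^t2\lambda Sp\,dB+\int_0^t\big(\lambda^2p+2\lambda S^2p'\big)\,du\\
&=\log M_t+\lambda^2tL(s)+\lambda\int_0^t2S^2p'\,du.
\end{align*}
With \eqref{wlinear} and \eqref{itoerror}, this shows that almost surely
\[
\Big|\frac{\lambda s}{2\pi}\wt\alpha_\lambda(t)-\log M_t-\lambda^2tL(s)\Big|\le\lambda t\sqrt{|L(s)|}+\lambda|s|.
\]
Exponentiating and taking expectations proves \eqref{keybound}, and hence \eqref{keylimit} for $s>-1$.

Finally, let $s\le-1<s_1<s_2$. The function $\Psi=\Psi_{\lambda,t}$ is convex, and it is nondecreasing because $\wt\alpha_\lambda\ge0$. Therefore
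\[
\Psi(s_1)-(s_1-s)\frac{\Psi(s_2)-\Psi(s_1)}{s_2-s_1}\le\Psi(s)\le\Psi(s_1).
\]
By the case already proved and the convexity of $L$, all limit points of $\Psi(s)/(\lambda^2t)$ as $\lambda\to\infty$ lie between $L(s_1)-(s_1-s)L'(s_2)$ and $L(s_1)$. Let $s_1,s_2\downarrow-1$. Since $L'(s_2)\to L'(-1)=0$, both bounds tend to $L(-1)=L(s)$.
\end{proof}

\section{The exponential moments for the $\Sineb$ process}\label{s:sine}

We apply Theorem \ref{thm:mgfconst} on each block of Proposition \ref{prop:blocks}. We use about $\sqrt\lambda$ blocks of geometrically growing length. They are few enough for the errors to be negligible, and they reach far enough for Proposition \ref{prop:tail} to apply to what remains.

\begin{proof}[Proof of Theorem \ref{thm:mgfsine}]
Fix $s$, and put
\[
\theta=\tfrac\beta4\lambda s,\qquad h(t)=\drift(t)^2L(se^{\beta t/4}).
\]
The function $h$ is continuous. By \eqref{growth} and the boundedness of $L$ on $(-\infty,0]$, there is a constant $C=C(\beta,s)$ with
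\begin{equation}\label{hbound}
|h(t)|\le C(1+t)^{-2},\qquad t\ge0.
\end{equation}
The substitution $y=e^{-\beta t/4}$ shows that the integral defining $\Phi(s)$ converges absolutely and that $\int_0^\infty h(t)\,dt=\frac\beta4\Phi(s)$.

Fix $0<\delta\le1$, and apply Proposition \ref{prop:blocks} with
\[
t_k=(1+\delta)^k-1,\qquad\Delta_k=\delta(1+t_k),\qquad n=\lceil\sqrt\lambda\,\rceil.
\]
Since $t_n/\lambda\to\infty$, we have $\lambda e^{-\beta t_n/4}e^{|\theta|}\to0$. So $\log\E e^{\theta\zeta/(2\pi)}=O(\lambda)$ by Proposition \ref{prop:tail}. Also $|\theta|(n+1)=O(\lambda^{3/2})$. By independence, for either sign of $\theta$,
\begin{equation}\label{sandwich}
\min_{j=0,1}\sum_{k<n}\psi_{k,j}-O(\lambda^{3/2})\le\log\E e^{\theta N_\beta(\lambda)}\le\max_{j=0,1}\sum_{k<n}\psi_{k,j}+O(\lambda^{3/2}),
\end{equation}
where
\[
\psi_{k,j}=\log\E e^{\theta\xi_{k,j}/(2\pi)}=\Psi_{\lambda\drift(t_{k+j}),\,\Delta_k}\big(se^{\beta t_{k+j}/4}\big).
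\]

We claim that for $j=0,1$,
\begin{equation}\label{riemann}
\lim_{\lambda\to\infty}\frac1{\lambda^2}\sum_{k<n}\psi_{k,j}=\sum_{k=0}^\infty\Delta_kh(t_{k+j}).
\end{equation}
The series converges absolutely by \eqref{hbound}. If $s\ge0$, then \eqref{keybound} and \eqref{hbound} give
\[
\big|\psi_{k,j}-\lambda^2\Delta_kh(t_{k+j})\big|\le\lambda\Delta_k\sqrt{|h(t_{k+j})|}+|\theta|\le\lambda\sqrt C+|\theta|.
\]
These $n$ errors add up to $O(\lambda^{3/2})$, which proves \eqref{riemann}. If $s<0$, then $\lambda^{-2}\psi_{k,j}\to\Delta_kh(t_{k+j})$ for each fixed $k$, by \eqref{keylimit}. Moreover, Jensen's inequality gives
\[
0\ge\frac{\psi_{k,j}}{\lambda^2}\ge\frac{\theta\,\E\xi_{k,j}}{2\pi\lambda^2}=\frac{\beta s}{8\pi}\Delta_k\drift(t_{k+j}).
\]
The right side is summable in $k$ and does not depend on $\lambda$, so \eqref{riemann} follows by dominated convergence.

By \eqref{sandwich}, all limit points of $\lambda^{-2}\log\E e^{\theta N_\beta(\lambda)}$ lie between the two series in \eqref{riemann}, for every $\delta$. Each series is the integral of the step function equal to $h(t_{k+j})$ on $[t_k,t_{k+1})$. This function is bounded in absolute value by $4C(1+t)^{-2}$, and it converges pointwise to $h$ as $\delta\to0$. Hence both series tend to $\int_0^\infty h(t)\,dt=\frac\beta4\Phi(s)$.
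\end{proof}

\section{From the moments to the rate functions}\label{s:rate}

It remains to compute two Legendre transforms. Recall that if $\Lambda$ is convex and $\Lambda'(s)=\rho$, then $\Lambda^*(\rho)=\rho s-\Lambda(s)$.

\begin{proof}[Proof of Theorem \ref{thm:sch}]
The variable $\wt N_\tau(\lambda)$ counts the multiples of $2\pi$ in the interval $[\phi_0(\tau),\phi_{\lambda/\tau}(\tau)]$. It is therefore within $1$ of a variable distributed as $\wt\alpha_{\lambda/\tau}(\tau)/(2\pi)$. By \eqref{keylimit},
\[
\lim_{\lambda\to\infty}\lambda^{-2}\log\E e^{\lambda s\wt N_\tau(\lambda)}=\tfrac1\tau L(\tau s),\qquad s\in\R.
\]
The G\"artner--Ellis theorem gives the large deviation principle with good rate function $\frac1\tau L^*$. Since $L$ equals its minimum $-\frac18$ on $(-\infty,-1]$, we have $L^*(0)=\frac18$ and $L^*(\rho)=\infty$ for $\rho<0$. For $\rho>0$ choose $a<1$ with $K(a)=\frac1{4\rho}$. Then $L'(\HH(a))=\rho$ by \eqref{Lprime}, so
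\[
L^*(\rho)=\frac{\HH(a)}{4K(a)}+\frac a8=\frac{2-a}8-\frac{E(a)}{4K(a)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sine}]
By convexity, the quotients $\frac y\eps\big[L(\frac{s+\eps}y)-L(\frac sy)\big]$ with $0<|\eps|\le1$ lie between their values at $\eps=\pm1$, which are integrable over $0<y<1$. By dominated convergence, $\Phi$ is differentiable on $\R$ and
\begin{equation}\label{Phiprime}
\Phi'(s)=\int_0^1L'(s/y)\,dy.
\end{equation}
Theorem \ref{thm:mgfsine} and the G\"artner--Ellis theorem, with $\Lambda(s)=\frac\beta4\Phi(4s/\beta)$, now give the large deviation principle with good rate function $\frac\beta4\Phi^*$.

To identify this function, we first show that
\begin{equation}\label{gammaPhi}
\gamma(\nu)=\Phi'(\HH(\nu)),\qquad\nu\le1.
\end{equation}
For $\nu=1$ both sides vanish. For $\nu=0$ the right side is $L'(0)=\frac1{4K(0)}=\frac1{2\pi}$. Otherwise put $s=\HH(\nu)$ and substitute $y=\HH(\nu)/\HH(x)$ in \eqref{Phiprime}. Since $L(\HH(x))=-x/8$,
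\[
L'(s/y)\,dy=-\frac{\HH(\nu)}{\HH(x)^2}L'(\HH(x))\HH'(x)\,dx=\frac{\HH(\nu)}{8\HH(x)^2}\,dx.
\]
If $\nu<0$, then $y$ runs from $0$ to $1$ as $x$ runs from $-\infty$ to $\nu$. If $0<\nu<1$, then $L'(s/y)=0$ for $y\le|s|$, and $y$ runs from $|s|$ to $1$ as $x$ runs from $1$ to $\nu$. These are the two cases of \eqref{gamma}, so \eqref{gammaPhi} holds.

The function $\Phi'$ is continuous, being the derivative of a differentiable convex function. By \eqref{Phiprime} and Proposition \ref{prop:L}, it is strictly increasing on $[-1,\infty)$, with $\Phi'(-1)=0$ and $\Phi'(s)\ge L'(s)\to\infty$ as $s\to\infty$. So \eqref{gammaPhi} shows that $\gamma$ is a continuous, strictly decreasing bijection from $(-\infty,1]$ onto $[0,\infty)$.

Next, integrate the identity $\frac d{dy}\big[y^2L(s/y)\big]=2yL(s/y)-sL'(s/y)$ over $(0,1)$. The boundary term at $0$ vanishes by \eqref{growth} and the boundedness of $L$ on $(-\infty,0]$. We get
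\[
2\Phi(s)=L(s)+s\Phi'(s).
\]
Given $\rho\ge0$, let $\nu=\gamma^{-1}(\rho)$ and $s=\HH(\nu)$. Then $\Phi'(s)=\rho$ and $L(s)=-\nu/8$, so
\[
\frac\beta4\Phi^*(\rho)=\frac\beta4\big(\rho s-\Phi(s)\big)=\frac\beta8\big(\rho s-L(s)\big)=\frac\beta8\left[\frac\nu8+\rho\HH(\nu)\right]=\beta\Isine(\rho).
\]
For $\rho<0$ we have $\Phi^*(\rho)=\infty$, because $\Phi$ is constant on $(-\infty,-1]$.
\end{proof}

\section*{Appendix: Properties of $\HH$ and $L$}

\begin{proposition}\label{prop:L}
For $a\le1$ we have
\begin{equation}\label{Hint}
\HH(a)=-\int_0^{\pi/2}\frac{a\,dy}{1+\sqrt{1-a\sin^2y}},
\end{equation}
and $\HH$ is a continuous, strictly decreasing bijection from $(-\infty,1]$ onto $[-1,\infty)$. The function $L$ in \eqref{defL} is convex, continuously differentiable, and satisfies \eqref{growth}. Its derivative vanishes on $(-\infty,-1]$ and increases strictly from $0$ to $\infty$ on $[-1,\infty)$, with
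\begin{equation}\label{Lprime}
L'(\HH(a))=\frac1{4K(a)},\qquad a<1.
\end{equation}
\end{proposition}

\begin{proof}
For $a=1$ the right side of \eqref{Hint} is $-\tan\frac\pi4=-1$. For $a<1$ put $r(y)=\sqrt{1-a\sin^2y}$. Integrating by parts, we find that the right side equals
\[
\int_0^{\pi/2}\frac{r-1}{\sin^2y}\,dy=\int_0^{\pi/2}r'\cot y\,dy=\int_0^{\pi/2}\Big(\frac{1-a}r-r\Big)dy=\HH(a).
\]
This proves \eqref{Hint}, which shows that $\HH$ is continuous on $(-\infty,1]$. Differentiating the first integral above in $a$ gives $\HH'(a)=-K(a)/2<0$. For $b>0$, \eqref{Hint} also gives
\begin{equation}\label{Hlower}
\HH(-b^2)\ge\int_0^1\frac{b^2\,dy}{2+by}=b\log(1+b/2).
\end{equation}
Hence $\HH(a)\to\infty$ as $a\to-\infty$, and $\HH$ is a bijection as claimed.

The chain rule gives \eqref{Lprime}. By its definition, $K$ increases continuously and strictly from $0$ to $\infty$ on $(-\infty,1)$. Hence $L'$ increases continuously and strictly from $0$ to $\infty$ on $(-1,\infty)$. Since $L$ is continuous on $\R$ and constant on $(-\infty,-1]$, it is convex and continuously differentiable.

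Finally, let $s>0$ and write $s=\HH(-b^2)$ with $b>0$, so that $L(s)=b^2/8$. By \eqref{Hlower}, either $b\le\sqrt s$ or $b\le s/\log(1+\sqrt s/2)$. This proves \eqref{growth}.
\end{proof}

\end{document}
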